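\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Av}{Av}

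\begin{document}

\title{Quantized Edge Currents at Finite Bias\\ in Interacting Quantum Hall Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the edge current of a two-dimensional lattice insulator, weakly interacting in the bulk, when the chemical potential near the boundary is changed slowly. The state follows the full many-body Schr\"odinger dynamics, and no expansion in the bias is made. We prove that the time-averaged edge current changes by the bias times the quantized Hall conductance of the non-interacting bulk. The bias may range over any fixed compact part of the bulk gap, and the edge may be disordered and strongly interacting. Under mild spectral conditions, differences of edge currents are quantized uniformly down to zero bias, where the response is given by the Kubo formula. An example shows that the statements fail if the time average or these conditions are dropped.
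\end{abstract}

\tableofcontents

\section{Introduction}

\noindent{\bf Edge transport.} Raising the chemical potential at the boundary of a quantum Hall sample increases the current that flows along it. For independent electrons, the ratio of the two increments is the Hall conductance of the bulk \cite{Hat,SKR,EGS}. With interactions, the quantization of the bulk conductance is known \cite{HM,GMP}. The edge is harder, because it is gapless.

Mastropietro and Porta \cite[Theorem 4.1]{MP}, extending the single-channel result \cite{AMP}, proved by renormalization group methods that weak interactions do not change the edge conductance. Their edge is translation invariant, the edge modes have non-zero velocities, and the Fermi momenta obey a non-resonance condition. A weak quasi-periodic potential is allowed in \cite{CMP}, without interactions. In all these works the conductance is \emph{defined} by the Kubo formula. A potential of size $\e$ is switched on at rate $\eta$, and only the first order in $\e$ is kept before $\eta\to0$.

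\medskip
\noindent{\bf Beyond linear response.} A measurement takes the limits in the opposite order: the bias is fixed and the time is long. For gapped interacting systems, linear response is justified by adiabatic theorems \cite{BDF,Teu}, and the Hall response has no power-law corrections \cite{BDFL,WMMMT}. There are versions with a gap only in the bulk \cite{HT,HW}, but they concern observables in the gapped region.

For edge currents, the closest result is due to Porta and Singh \cite{PS}. They derive the quantized response from the dynamics of non-interacting, translation-invariant systems. Their potential has height $\theta$ and width $1/\theta$, with $\theta\lesssim\eta|\log\eta|$, so the bias vanishes together with the switching rate. Porta, Scola and Singh \cite{PSS} treat weakly interacting chains with $\theta/\eta$ bounded, and mention interacting edge modes as a possible extension. We know of no earlier derivation of the quantized edge current from an interacting dynamics.

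\medskip
\noindent{\bf Results of this paper.} We use the switching protocol of \cite{MP} and keep all orders in the bias. Theorem \ref{thm:main} shows that the time-averaged current is quantized at \emph{fixed} bias as $\eta\to0$, with an explicit error. The only spectral hypothesis is a one-particle gap in the bulk. Nothing is assumed about edge modes, neither the bulk nor the edge has to be periodic, and the interaction has to be weak only away from the boundary.

Theorem \ref{thm:weak} connects this regime with that of the Kubo formula. If the density correlations decay in imaginary time, at any rate, then the difference of the currents at two points of the edge is quantized uniformly in $0<\e\le1$. If the ground state is unique, no time average is needed as $(\e,\eta)\to(0,0)$, whatever the ratio $\e/\eta$.

One would like to have quantization at a given instant, for every bias and every edge. Proposition \ref{prop:ex} shows that this is false, even for zero-temperature limits of Gibbs states.

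\medskip
\noindent{\bf Outline of the proof.} We never determine the state of the edge, which need not evolve adiabatically. Instead we show that its excess energy stays bounded, independently of $\eta$ and of how far the potential extends into the bulk. A state of bounded excess energy contains a bounded number of bulk excitations, and it cannot carry an extra net current over a long distance. Charge conservation then fixes the edge current.

Several tools come from earlier work. We use quasi-adiabatic continuation \cite{HWen,BMNS} and the doubling of fermions of Hastings \cite{Has}. Along the way we reprove the known stability of the bulk gap \cite{Has,DS}. Testing the energy by resetting part of the system to the bulk ground state is an idea of \cite{BDDF}, see also \cite{CMS}; our version resets at a slowly varying rate. The bound on the net current adapts the twisting proof of Bloch's theorem \cite{Wat,BF} to excited states, using dressed charges as in \cite{BBDF}. Interpolating in space between two insulators, in order to compare their Hall conductances, is an argument of \cite{KS}. The relation between edge current and magnetization that underlies Section \ref{sec:hall} was proved in equilibrium, at positive temperature and under a locality assumption, in \cite{LMTW}.

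\medskip
\noindent{\bf Structure of the paper.} Sections \ref{sec:model} and \ref{sec:curr} contain the definitions, and Section \ref{sec:main} the results. Section \ref{sec:loc} recalls locality estimates. Sections \ref{sec:rigid} and \ref{sec:hall} deal with the bulk, and Section \ref{sec:driven} with the driven system. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the other two results in Section \ref{sec:weak}.

\section{The model}\label{sec:model}

\subsection{The Hamiltonian}

Let $\cA$ be the CAR algebra generated by $c_{x,\rho}$, with $x\in\Z^2$ and $\rho=1,\dots,M$. We set $n_x=\sum_\rho c^*_{x,\rho}c_{x,\rho}$ and $N(\phi)=\sum_x\phi(x)n_x$. Distances are taken in the maximum norm, and $\la x\ra=1+|x|$.

A \emph{local Hamiltonian} is a formal sum $\cK=\sum_X\cK(X)$ over finite sets $X\subset\Z^2$ of bounded diameter. Its terms are uniformly bounded, self-adjoint and gauge invariant (they conserve the particle number), and $\cK(X)$ is supported in $X$. We write $d\Gamma(h)$ for the second quantization of a one-particle operator $h$.

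\begin{assu}\label{assu} \
\begin{itemize}
\item[a)] The operator $h$ on $\ell^2(\Z^2;\mathbb C^M)$ is bounded, self-adjoint and of finite range. The chemical potential $\mu$ lies in a compact interval $I$ with $g:=\dist(I,\spec h)>0$. The bulk Hamiltonian is
\[
\cH^\rB=d\Gamma(h-\mu)+\lambda\Phi ,
\]
where $\Phi$ is a local Hamiltonian and $\lambda\in\mathbb R$.
\item[b)] The Hamiltonian $\cH$ of the sample is a local Hamiltonian supported in the half-plane $\{x_2\ge0\}$. There is a $D$ such that $\cH(X)=\cH^\rB(X)$ whenever $X$ contains a point with $x_2\ge D$.
\end{itemize}
\end{assu}

The terms of $\cH$ within distance $D$ of the boundary are thus arbitrary. Let $P=\mathbf 1(h<\mu)$, and let $\Lambda_i$ be the multiplication by $\mathbf 1(x_i>0)$. The Hall conductance of the non-interacting bulk is
\begin{equation}\label{eq:sigma}
\sigma=i\Tr P\big[[P,\Lambda_1],[P,\Lambda_2]\big].
\end{equation}
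For any projection with an exponentially decaying kernel, this trace lies in $\frac1{2\pi}\Z$ and is unchanged if the two steps $\Lambda_i$ are translated \cite{ASS,EGS}. For periodic models, $2\pi\sigma$ is the number of right-moving minus the number of left-moving edge modes \cite{Hat,SKR}. So $\sigma$ is the value found in \cite{MP}.

\subsection{The initial state}

The initial state is any ground state $\omega$ of $\cH$. That is, $\omega(A^*[\cH,A])\ge0$ for all local $A$ in the half-plane. Its GNS representation carries a cyclic vector $\Omega$ and an operator $H\ge0$ with $H\Omega=0$, which generates the dynamics $\tau_t(A)=e^{itH}Ae^{-itH}$.

In \cite{MP} one starts from the Gibbs state on a cylinder of size $L$, and takes $L\to\infty$ and then $\beta\to\infty$. Every limit point obtained in this way is a ground state \cite[Section 5.3]{BR}. Our results therefore apply to all such limit points.

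\section{Lattice current and edge conductance}\label{sec:curr}

\subsection{Lattice current}

We orient the nearest-neighbour bonds $e$ to the right or upwards. The height of the initial point of $e$ is denoted by $e_2$, and $\nabla\phi(e)$ is the increment of $\phi$ along $e$.

In each set $X$ fix a reference point. For $x\in X$, fix a unit flow $p^X_x$ from $x$ to that point, which is an average of simple paths inside the smallest rectangle containing $X$. The current of a local Hamiltonian $\cK$ is
\[
j_e=-\sum_X\sum_{x\in X}p^X_x(e)\,i[\cK(X),n_x].
\]
It satisfies the continuity equation
\begin{equation}\label{eq:cont}
i[\cK,N(\phi)]=\sum_e\nabla\phi(e)\,j_e .
\end{equation}
The current of \cite{MP} is of this form. From now on $j_e$ is the current of $\cH$, and $j^\rB_e$ is that of $\cH^\rB$. We write $j_{1,x}$ and $j_{2,x}$ for the currents on the horizontal and on the vertical bond leaving $x$. The edge current at $y\in\Z$, measured in a strip of width $b$, is
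\[
J^b_y=\sum_{x_2=0}^b j_{1,(y,x_2)} .
\]

\subsection{Edge conductance at finite bias}

A \emph{bias profile} is a function $v:\Z\to\mathbb R$ such that $\mu+v$ takes values in $I$, and whose support has at most $\ell$ points, $1\le\ell<\infty$. For $0<\e\le1$, $\eta>0$ and $t\le0$ we set
\[
V=\sum_{0\le x_2\le a}v(x_1)\,n_x,\qquad H_u=H-uV,\qquad u(t)=\e e^{\eta t}.
\]
Let $U(t,s)$ be the propagator of $H_{u(t)}$. The state at time $t$ is
\[
\psi_t=\lim_{s\to-\infty}U(t,s)\Omega,\qquad \la A\ra_t=\la\psi_t,A\psi_t\ra .
\]
The limit exists because $u$ is integrable. Since finite-volume Heisenberg evolutions converge in norm, $\la A\ra_t$ is also the limit of the corresponding expectations on the cylinder. For $\phi\in D(H)$ we have
\begin{equation}\label{eq:HU}
H_{u(t)}U(t,s)\phi=U(t,s)H_{u(s)}\phi-\int_s^t\dot u(r)\,U(t,r)VU(r,s)\phi\,dr .
\end{equation}
In particular $\psi_t\in D(H)$.

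The quantity we study is the extra charge transported during a time $T$, divided by the time integral of the amplitude:
\begin{equation}\label{eq:G}
G^{a,b}_y(T)=\frac{\int_{-T}^0\big(\la J^b_y\ra_t-\omega(J^b_y)\big)\,dt}{\int_{-T}^0u(t)\,dt},
\qquad
G^{a,b}_y(0)=\frac{\la J^b_y\ra_0-\omega(J^b_y)}{\e}.
\end{equation}
If $\e\to0$ with all other parameters fixed, both expressions tend to
\begin{equation}\label{eq:kubo}
-i\int_{-\infty}^0e^{\eta t}\,\omega\big([\tau_t(V),J^b_y]\big)\,dt .
\end{equation}
This is the Kubo formula of \cite{MP}, where $b$ is called $a'$. Quantization of the edge conductance means that $G^{a,b}_y\approx\sigma v(y)$.

\section{Main result and sketch of the proof}\label{sec:main}

\subsection{Main result}

Fix any $n_0\ge3$. We measure the variation of the bias near $y$ by
\begin{equation}\label{eq:Delta}
\Delta_y=C_0\sum_{x_1\in\Z}\frac{|v(x_1)-v(y)|}{\la x_1-y\ra^{n_0}},
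\end{equation}
with a constant $C_0$ that depends only on $h,\Phi,I$ and $n_0$.

\begin{thm}[Main result]\label{thm:main}
There is a $\lambda_0>0$, depending only on $h,\Phi,I$, such that the following holds under Assumption \ref{assu} for $|\lambda|\le\lambda_0$. Let $\omega$ be any ground state, $v$ any bias profile, $y\in\Z$ and $0<\e\le1$.
\begin{itemize}
\item[a)] Let $0<T\le1/\eta$, and let the integers $B,a$ satisfy $\ell/\e\le B\le a/4$ and $a\le1/\eta$. Then
\begin{equation}\label{eq:main}
\frac1B\sum_{b=B}^{2B-1}\big|G^{a,b}_y(T)-\sigma v(y)\big|\le\Delta_y+C\Big(\sqrt{\frac{\ell}{\e B}}+\frac{\ell B}{\e T}\Big).
\end{equation}
The constant $C$ depends only on $n_0$ and on the data of Assumption \ref{assu}.
\item[b)] Keep $\e$ and $v$ fixed, and let
\[
G^b_y=\lim_{a\to\infty}\lim_{T\to\infty}\lim_{\eta\to0^+}G^{a,b}_y(T),
\]
along any sequences for which the limits exist for all $b$. Then
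\[
\limsup_{b\to\infty}|G^b_y-\sigma v(y)|\le\Delta_y .
\]
\end{itemize}
\end{thm}

\begin{rem} \
\begin{itemize}
\item[a)] Let $v(x_1)=v_0(\theta x_1)$, with $v_0$ Lipschitz and compactly supported. Then $\Delta_y=O(\theta)$, so the quantization in part b) is exact as $\theta\to0$. This limit plays the role of $p\to0$ in \cite{MP}. If $v$ is constant within distance $d$ of $y$, then $\Delta_y=O(d^{1-n_0})$.
\item[b)] The value $\e=1$ is allowed, and $I$ may be any compact interval in the gap. So the response is linear in the bias throughout $I$.
\item[c)] Sequences as in part b) exist by a diagonal argument. In part a), the choice $T=1/\eta$ and the best $B$ give an error $\Delta_y+C(\eta\ell^2/\e^2)^{1/3}$ when $\eta\ell^2/\e^2$ is small.
\end{itemize}
\end{rem}

We next let the bias be arbitrarily small compared with $\eta$. The conductance of \cite{MP} involves only non-zero momenta along the edge. In position space this corresponds to differences of currents. Accordingly, we fix $v$ and $y<z$ and set
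\[
\Gamma^{a,b}(T)=G^{a,b}_y(T)-G^{a,b}_z(T)-\sigma\big(v(y)-v(z)\big).
\]
Let $P_\delta=\mathbf 1(H\le\delta)$. We consider two conditions, each required at all sites $x$ of the half-plane:
\[
\text{(A)}\quad P_0\big(n_x-\omega(n_x)\big)\Omega=0,
\qquad\qquad
\text{(U)}\quad\lim_{\delta\to0}\big\|P_\delta\big(n_x-\omega(n_x)\big)P_\delta\big\|=0 .
\]

\begin{thm}[Uniformity in the bias]\label{thm:weak}
Suppose that Assumption \ref{assu} holds and $|\lambda|\le\lambda_0$.
\begin{itemize}
\item[a)] Let $B=\lceil\eta^{-1/20}\rceil$ and $a=4B$. If {\rm(A)} holds, then
\[
\limsup_{\eta\to0}\ \sup_{0<\e\le1}\ \frac1B\sum_{b=B}^{2B-1}|\Gamma^{a,b}(1/\eta)|\le\Delta_y+\Delta_z .
\]
Without {\rm(A)}, the same is true with the supremum over $\e_0(\eta)\le\e\le1$, whenever $\e_0(\eta)/\eta\to\infty$.
\item[b)] Suppose that {\rm(U)} holds, and fix $0<\kappa<1/8$. Let $\varrho:=\max\{\e,\eta\}\to0$ in any way, with
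\begin{equation}\label{eq:window}
\varrho^{-\kappa}\le b\le a/2,\qquad a\le\varrho^{-1/8}.
\end{equation}
Then the instantaneous response satisfies $\limsup|\Gamma^{a,b}(0)|\le\Delta_y+\Delta_z$.
\end{itemize}
\end{thm}

\begin{rem} \
\begin{itemize}
\item[a)] Condition (A) says that $\la n_x\Omega,e^{-sH}n_x\Omega\ra\to\omega(n_x)^2$ as $s\to\infty$. It follows from (U).
\item[b)] Condition (U) holds if all ground states of $\cH$ have the same density profile. Indeed, if $\|H\phi_k\|\to0$ for unit vectors $\phi_k$, then every weak-$*$ limit point of the states $\la\phi_k,\cdot\,\phi_k\ra$ is a ground state. In particular (U) holds if the ground state is unique. This covers every quadratic $\cH$ whose one-particle operator has no eigenvalue at the Fermi level.
\item[c)] Some questions remain open. For the current at a single point we need $\eta\ll\e^2$. We have not verified (U) for interacting Luttinger liquids. Finally, in Theorem \ref{thm:weak} the strips widen as $\varrho\to0$, so it does not reprove the existence of the limits of \eqref{eq:kubo} in the order used in \cite{MP}.
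\end{itemize}
\end{rem}

\begin{prop}[An oscillating edge]\label{prop:ex}
Let $M=1$, $h=2$, $\mu=0$, $I=[0,1]$ and $\lambda=0$, so that $\sigma=0$. For $d\ge2$ let $v=\mathbf 1_{[-d,d]}$, $y=0$ and $z=2d$. There is an $\cH$ as in Assumption \ref{assu}, of range $d+1$, whose Gibbs states converge as $L\to\infty$ and then $\beta\to\infty$ to a ground state $\omega$ with the following property. For all $a,b\ge1$ and small $\e$, we have $G^{a,b}_z=0$ and
\[
\la J^b_y\ra_t-\omega(J^b_y)=-\kappa_0\,u(t)\Big(\cos\frac{F(u(t))}{\eta}+O(\e+\eta)\Big),\qquad F(u)=\tfrac23u+O(u^2).
\]
The constant $\kappa_0>0$, the function $F$ and the error terms do not depend on $d$.
\end{prop}

Here $\Delta_y+\Delta_z\to0$ as $d\to\infty$. At fixed small $\e$, the instantaneous response keeps oscillating as $\eta\to0$. Hence the time average in Theorem \ref{thm:main} is needed, and Theorem \ref{thm:weak} b) fails without (U). For $\e=K\eta$, the time average converges to $-\kappa_0$ times the mean of the cosine over $[2K/(3e),2K/3]$. This is non-zero except for a discrete set of $K$. Hence, without (A), the condition $\e/\eta\to\infty$ in Theorem \ref{thm:weak} a) is optimal.

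\subsection{Sketch of the proof}

Consider the change of the current through the whole vertical half-line above $y$. The part below height $b$ is the change of $J^b_y$. The part above height $b$ crosses the potential step at height $a$. If the bulk is in its instantaneous ground state, this step carries the Hall current $-\sigma uv(y)$ (Proposition \ref{prop:hall}). So we have to show that the bulk is almost in its ground state, and that the total is almost zero.

Both facts follow from a bound on the excess energy $\cE=\la H_u\ra_t-\inf\spec H_u$. The number of bulk excitations is at most linear in $\cE$ (Proposition \ref{prop:rigid}). Conversely, the drive can increase $\cE$ appreciably only by acting on the edge or on these excitations. Gronwall's inequality then gives $\cE\le C\e\ell$, uniformly in $a\le 1/\eta$ (Proposition \ref{prop:energy}).

Finally, suppose that the state carried an extra total current $\cJ$ over a length $Y$. A slow twist of the phase would lower its energy by an amount of order $Y\cJ^2$. Therefore $|\cJ|\le C\sqrt{\e\ell/Y}$ (Proposition \ref{prop:bloch}). After averaging in time, charge conservation makes $\cJ$ almost independent of the position, and the theorem follows.

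\section{Locality estimates}\label{sec:loc}

Let $\cA_{x,r}$ be the algebra of the sites at distance less than $r$ from $x$, with $\cA_{x,0}=\{0\}$. We set
\[
\|A\|_{x,n}=\sup_{r\ge0}\,\la r\ra^n\dist(A,\cA_{x,r}).
\]
We write $A=O_x(\delta)$ if $\|A\|_{x,n}\le C_n\delta$ for all $n$, with constants that are uniform in $x$ and in the parameters under discussion. For a bond, $O_e$ refers to its initial point. An automorphism is \emph{local} if it and its inverse map $O_x(1)$ to $O_x(1)$.

We use three standard facts. The first is elementary, and the other two are forms of the Lieb--Robinson bound \cite{NSY1,NSY2}.
\begin{itemize}
\item[(L1)] If $A=O_x(1)$, $A'=O_{x'}(1)$ and one of them is even, then $[A,A']=O_x(\la x-x'\ra^{-n})$ for every $n$. If $A=O_x(1)$ is gauge invariant, then $[N(\phi),A]=O_x(\|\nabla\phi\|_\infty)$. Conjugation by $e^{iN(\phi)}$ preserves all the norms $\|\cdot\|_{x,n}$.
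\item[(L2)] Let $K_x(s)=O_x(1)$ be even, self-adjoint and continuous in $s$. Then $\sum_xK_x(s)$ generates local automorphisms, uniformly on bounded time intervals.
\item[(L3)] Let $\tau_t$ be the dynamics of a local Hamiltonian, and let $A=O_x(1)$. Then $A$ is in the domain of the generator, and each $\|\tau_t(A)\|_{x,n}$ grows at most polynomially in $t$.
\end{itemize}

Fix a real even Schwartz function $\chi$, with $\int\chi=1$ and with Fourier transform supported in $(-g/8,g/8)$. Let $W(t)=\int_{-\infty}^t\chi-\mathbf 1(t>0)$. For the dynamics $\tau_t$ of a local Hamiltonian $\cK$, define
\[
\bar A=\int\chi(t)\tau_t(A)\,dt,\qquad\cI(A)=\int W(t)\tau_t(A)\,dt .
\]
Both maps preserve $O_x(1)$. An integration by parts gives
\begin{equation}\label{eq:filter}
A=\bar A+i[\cK,\cI(A)] .
\end{equation}
For two local Hamiltonians $\cK,\cK'$ and $n\ge3$, let
\begin{equation}\label{eq:dn}
d_n(x)=\sum_{x'}\la x-x'\ra^{-n}\sum_{X\ni x'}\|\cK(X)-\cK'(X)\| .
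\end{equation}
Let primes refer to $\cK'$. For $A=O_x(1)$ and every $n\ge3$, Duhamel's formula with (L1) and (L3) gives
\begin{equation}\label{eq:duh}
\bar A-\bar A'=O_x(d_n(x)),\qquad\cI(A)-\cI'(A)=O_x(d_n(x)).
\end{equation}
In the same way, the map $\cI_u$ associated with $\cH-uV$ is differentiable in $u$, and $\partial_u\cI_u(A)=O_x(1)$.

\section{Rigidity of the bulk}\label{sec:rigid}

\subsection{Counting excitations}

Let $\hat\cA\supset\cA$ be the CAR algebra with $2M$ modes per site. We label its generators $c_k$ by a single index $k$, with position $x_k$. In this subsection $\alpha$ is a local, parity-preserving automorphism of $\hat\cA$, and $f_k=\alpha(c_k)$. Let $\hat\omega$ be the vacuum state of the $f_k$. We call $A$ \emph{null} if $\hat\omega(A^*A)=0$.

\begin{lem}\label{lem:vac}
Let $A=O_x(1)$. There are numbers $m_k\le C_n\la x_k-x\ra^{-n}$, for all $n$, such that the following holds for every unit vector $\phi$ in every representation.
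\begin{itemize}
\item[a)] $|\la A\ra_\phi-\hat\omega(A)|\le2\sum_km_k\|f_k\phi\|$.
\item[b)] If $A$ is null, then $\|A\phi\|\le\sum_km_k\|f_k\phi\|$.
\item[c)] If $A$ is null and self-adjoint, then $|\la A\ra_\phi|\le\big(\sum_km_k^{1/2}\|f_k\phi\|\big)^2$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $\hat\omega(A)=0$. Let $A_r$ be a best approximation of $A$ in $\alpha(\hat\cA_{x,r})$. Set $m(r)=2\|A-A_r\|$ and $m_k=m(|x_k-x|)$. Define
\[
\Pi_r=\prod_{|x_k-x|<r}(1-f_k^*f_k),\qquad q_r=\Pi_r-\Pi_{r+1}.
\]
Then $\Pi_0=1$ and $\|q_r\phi\|\le\sum_{|x_k-x|=r}\|f_k\phi\|$. For $A'\in\alpha(\hat\cA_{x,r})$ we have $\Pi_rA'\Pi_r=\hat\omega(A')\Pi_r$. It follows that $\|\Pi_rA\Pi_r\|\le m(r)$. Part a) now follows from the telescoping sum $A=\sum_r(q_rA\Pi_r+\Pi_{r+1}Aq_r)$.

If $A$ is null, then $\|A_r\Pi_r\|=\hat\omega(A_r^*A_r)^{1/2}\le\|A-A_r\|$, so that $\|A\Pi_r\|\le m(r)$. Hence $A=\sum_rAq_r$, which gives b). If also $A=A^*$, then $A=\sum_{r,s}q_rAq_s$ with $\|q_rAq_s\|\le\sqrt{m(r)m(s)}$. This gives c).
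\end{proof}

\begin{lem}[Energy controls the number of excitations]\label{lem:count}
Let $\mathsf H\ge0$ be a self-adjoint operator in a representation of $\hat\cA$. Suppose that the $f_k$ preserve its domain, and that
\begin{equation}\label{eq:comm}
[f_k,\mathsf H]=\sum_lK_{kl}f_l+R_k+Z_k .
\end{equation}
Here $K\ge g$ is a Hermitian matrix whose entries decay exponentially in $|x_k-x_l|$, the $R_k=O_{x_k}(\lambda_0)$ are null, and $\sup_k\|Z_k\|<\infty$. Let $\lambda_0$ be small enough in terms of $g$ and of the locality constants of $\alpha$ and $R_k/\lambda_0$.

Then for every $p\ge3$ there is an $L_p\ge1$ with the following property. For a finite non-empty $\Sigma\subset\Z^2$, let $w_k=(1+\dist(x_k,\Sigma)/L_p)^{-p}$. For all unit vectors $\psi\in D(\mathsf H)$,
\[
\frac g6\sum_kw_k\|f_k\psi\|^2\le\min\Big\{\la\mathsf H\ra_\psi,\ \frac{\|\mathsf H\psi\|^2}g\sum_kw_k\Big\}+\mathcal Z,
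\qquad\mathcal Z:=\frac2g\sum_kw_k\|Z_k\|^2 .
\]
\end{lem}

\begin{proof}
Write $\mathcal N(\phi)=\sum_kw_k\|f_k\phi\|^2$. We first show that, for every unit vector $\phi$,
\begin{equation}\label{eq:diss}
\re\sum_kw_k\la f_k\phi,[f_k,\mathsf H]\phi\ra\ge\frac g2\,\mathcal N(\phi)-\mathcal Z .
\end{equation}
Note that $(w_k/w_l)^{\pm1/2}\le t_{kl}:=(1+|x_k-x_l|/L_p)^{p/2}$. By Schur's test, the first term of \eqref{eq:comm} contributes at least
\[
\Big(g-\sup_k\sum_l|K_{kl}|(t_{kl}-1)\Big)\mathcal N(\phi).
\]
This is at least $\frac34g\,\mathcal N(\phi)$ if $L_p$ is large.

By Lemma \ref{lem:vac} b), $\|R_k\phi\|\le\lambda_0\sum_lm(|x_k-x_l|)\|f_l\phi\|$ for a fixed, rapidly decreasing function $m$. So the second term contributes at most $\lambda_0\sup_k\sum_lm(|x_k-x_l|)t_{kl}\,\mathcal N(\phi)$ in absolute value. Choose $\lambda_0$ such that $\lambda_0\sum_lm(|x_l|)\le g/16$; this choice does not involve $p$. For large $L_p$ the contribution is then at most $\frac g8\mathcal N(\phi)$.

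The third term contributes at most $\frac g8\mathcal N(\phi)+\mathcal Z$ in absolute value. This proves \eqref{eq:diss}.

Now take $\phi=\psi$. Since $\mathsf H\ge0$, the left side of \eqref{eq:diss} is at most
\[
\sum_kw_k\|f_k\psi\|\,\|\mathsf H\psi\|\le\frac g4\mathcal N(\psi)+\frac{\|\mathsf H\psi\|^2}g\sum_kw_k .
\]
This gives the bound with the second entry of the minimum.

For the first entry, we empty the mode $k$ at rate $w_k$. Let $\rho_s$ be the density matrix obtained from $|\psi\ra\la\psi|$ under the bounded Lindblad generator which acts on self-adjoint observables as
\[
\mathcal L(A)=\sum_kw_k\Big(f_k^*Af_k-\tfrac12\{f_k^*f_k,A\}\Big)=-\re\sum_kw_kf_k^*[f_k,A].
\]
The anticommutation relations give $\Tr\rho_sf_k^*f_k=e^{-w_ks}\|f_k\psi\|^2$. Let $\mathsf H_r=\mathsf H(1+\mathsf H/r)^{-1}$. Then
\[
0\le\Tr\rho_1\mathsf H_r=\la\mathsf H_r\ra_\psi+\int_0^1\Tr\rho_s\mathcal L(\mathsf H_r)\,ds .
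\]
The operators $[f_k,\mathsf H_r]=(1+\mathsf H/r)^{-1}[f_k,\mathsf H](1+\mathsf H/r)^{-1}$ are uniformly bounded, and converge strongly to $[f_k,\mathsf H]$ as $r\to\infty$. We pass to the limit and apply \eqref{eq:diss} to $\rho_s$. Since $e^{-w_ks}\ge1/3$ for $s\le1$, we obtain $\la\mathsf H\ra_\psi\ge\frac g6\mathcal N(\psi)-\mathcal Z$.
\end{proof}

\subsection{The bulk ground states}

We call a Hamiltonian on $\Z^2$ \emph{admissible} if it has the form
\[
\cK=d\Gamma(h-\nu)+\sum_X\lambda_X\Phi(X),\qquad\nu:\Z^2\to I,\quad|\lambda_X|\le\lambda_0 .
\]
Let $\hat\cK$ be the sum of $\cK$ and of $d\Gamma(\nu-h)$ acting on the additional $M$ modes per site.

\begin{prop}[Dressed modes]\label{prop:modes}
Let $\lambda_0$ be small enough. For every admissible $\cK$ there is a local, parity-preserving automorphism $\alpha$ of $\hat\cA$ such that $f_k=\alpha(c_k)$ satisfies
\[
[f_k,\hat\cK]=\sum_lK_{kl}f_l+R_k ,
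\]
with $K$ and $R_k$ as in Lemma \ref{lem:count}. All bounds are uniform in $\cK$. The restriction $\omega_\cK$ of the vacuum $\hat\omega$ to $\cA$ has the following properties.
\begin{itemize}
\item[a)] It is a ground state of $\cK$.
\item[b)] For $A\in\cA$, and $\bar A$ defined with $\cK$, the operator $\bar A-\omega_\cK(A)$ is null.
\item[c)] If $\nu$ is constant, then $\omega_\cK$ does not depend on its value.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathsf h=h-\nu$ and $I=[\mu_0-r,\mu_0+r]$. Since $|h-\mu_0|\ge r+g$ and $\|\nu-\mu_0\|_\infty\le r$, we have $|\mathsf h|\ge g$. By the Combes--Thomas estimate, the kernels of $\mathsf p=\mathbf 1(\mathsf h<0)$ and of $|\mathsf h|$ decay exponentially. The self-adjoint unitary
\[
S=\begin{pmatrix}1-\mathsf p&\mathsf p\\ \mathsf p&1-\mathsf p\end{pmatrix}=e^{i\pi(1-S)/2}
\]
satisfies $S(\mathsf h\oplus-\mathsf h)S=|\mathsf h|\oplus-|\mathsf h|$. By (L2), it defines a local automorphism. We combine it with a particle-hole transformation of the second summand. This gives modes $f^0_k$ in which the free part of $\hat\cK$ is $\mathsf H_0=\sum_{k,l}K_{kl}f_k^{0*}f_l^0$, up to a constant. Here $K=|\mathsf h|\oplus|\mathsf h|^T\ge g$.

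Let $\Lambda$ be a finite box, and set $\Phi_\Lambda=\sum_{X\subset\Lambda}\lambda_X\Phi(X)$. On the Fock space of the $f^0_k$, consider $\mathsf H_s=\mathsf H_0+s\Phi_\Lambda$ for $0\le s\le1$. Using the dynamics of $\mathsf H_s$ in $\cI$, define
\[
\partial_sU_s=-i\,\cI(\Phi_\Lambda)U_s,\qquad U_0=1,\qquad f^s_k=U_sf^0_kU_s^* .
\]
By (L1)--(L3), conjugation by $U_s$ is local and $f^s_k-f^0_k=O_{x_k}(\lambda_0)$, uniformly in $\Lambda$ and in $\lambda_0\le1$. Hence
\[
R_k^s:=[f^s_k,\mathsf H_s]-\sum_lK_{kl}f^s_l=O_{x_k}(\lambda_0).
\]

Let $[0,s_*]$ be the largest interval on which $\mathsf H_s$ has a simple lowest eigenvalue $E_s$, with a gap of at least $g/8$ above it. On this interval $\bar\Phi_\Lambda$ commutes with the ground state projection of $\mathsf H_s$. By \eqref{eq:filter},
\[
\partial_s(U_s^*\mathsf H_sU_s)=U_s^*\bar\Phi_\Lambda U_s .
\]
First-order perturbation theory shows that the ground state projection of $U_s^*\mathsf H_sU_s$ is constant. Thus the ground state of $\mathsf H_s$ is the vacuum of the $f^s_k$, and the $R^s_k$ are null.

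Apply Lemma \ref{lem:count} to $\mathsf H_s-E_s$ with $Z_k=0$, and let $\Sigma\uparrow\Z^2$. We find $\mathsf H_s-E_s\ge\frac g6\sum_kf_k^{s*}f_k^s$. So the gap at $s_*$ is at least $g/6$, and continuity of the spectrum forces $s_*=1$.

A set of operators with given bounds on all the norms $\|\cdot\|_{x,n}$ is compact in norm. Along a sequence $\Lambda\uparrow\Z^2$, the automorphisms $c_k\mapsto f^1_k$ and their inverses therefore converge pointwise. The dynamics converge as well. The commutation relation, the nullity of $R_k$, and properties a) and b) hold for every $\Lambda$, and they pass to the limit. Finally, for constant $\nu$ neither $\mathsf p$ nor $U_s$ depends on $\nu$, because $\Phi_\Lambda$ is gauge invariant. This gives c).
\end{proof}

\begin{prop}[Rigidity]\label{prop:rigid}
Let $\cK$ be admissible, let $\cK'$ be any local Hamiltonian, and define $d_n$ by \eqref{eq:dn}. Suppose that, in some representation of $\cA$, the dynamics of $\cK'$ is generated by $\mathsf H\ge0$. For a unit vector $\psi\in D(\mathsf H)$ and a finitely supported $\zeta:\Z^2\to[0,1]$, let
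\[
\mathcal R=\min\big\{\la\mathsf H\ra_\psi,\ \|\zeta\|_1\|\mathsf H\psi\|^2\big\}+\sum_x\zeta_x\,d_n(x)^2 .
\]
Let $A_x=O_x(1)$ be even and self-adjoint. Then
\[
\sum_x\zeta_x|\la A_x\ra_\psi-\omega_\cK(A_x)|^2\le C_n\mathcal R .
\]
If all $A_x$ are null, then also $\sum_x\zeta_x|\la A_x\ra_\psi|\le C_n\mathcal R$. The constants do not depend on $\cK'$.
\end{prop}

\begin{proof}
Since $\zeta=\int_0^1\mathbf 1(\zeta>s)\,ds$, it suffices to treat $\zeta=\mathbf 1_\Sigma$.

Take the tensor product with the ground state representation of the additional modes. The original generators act as $c_{x,\rho}$ tensored with the parity operator of the second factor. Replace $\psi$ by its product with the ground state vector, and $\mathsf H$ by the sum of the two non-negative generators. None of the quantities in the statement changes.

Now \eqref{eq:comm} holds with $Z_k=[f_k,\cK'-\cK]$. For every $x$,
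\[
\|Z_k\|\le C_nd_n(x_k)\le C_n\la x_k-x\ra^nd_n(x).
\]
With $p=2n+3$, Lemma \ref{lem:count} therefore gives $\sum_kw_k\|f_k\psi\|^2\le C_n\mathcal R$. By Lemma \ref{lem:vac} a), c) and the Cauchy--Schwarz inequality, each summand in the statement is at most $C_p\sum_k\la x_k-x\ra^{-p-3}\|f_k\psi\|^2$. To conclude, use $\sum_{x\in\Sigma}\la x_k-x\ra^{-p-3}\le Cw_k$.
\end{proof}

We need two consequences. First, let $\cK'$ be admissible too, and let $\psi$ represent a ground state $\omega_{\cK'}$. For even $A=O_x(1)$ we get
\begin{equation}\label{eq:compare}
|\omega_\cK(A)-\omega_{\cK'}(A)|\le C_nd_n(x).
\end{equation}
In particular, on even observables $\omega_\cK$ does not depend on the sequence of boxes chosen above.

Second, let $\cK=\cH^\rB-uV$ and $\cK'=\cH-uV$, with $0\le u\le1$. The sites of the lower half-plane are added to the sample as empty, decoupled sites. We write
\[
\omega^\rB_u=\omega_{\cH^\rB-uV},\qquad E(u)=\inf\spec H_u,\qquad\cE_u(\psi)=\la H_u\ra_\psi-E(u).
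\]
From now on $\bar A$ and $\cI_u(A)$ are defined with $\cH-uV$. A superscript $\rB$ on them refers to $\cH^\rB-uV$. For $x_2\ge0$ we have $d_n(x)\le C_n\la x_2\ra^{2-n}$. By \eqref{eq:duh} and Proposition \ref{prop:modes} b), $\bar A_x-\omega^\rB_u(A_x)$ differs from a null operator by $O(\la x_2\ra^{-n})$, for every $n$. Hence, for $\zeta$ and $A_x$ supported in the half-plane,
\begin{equation}\label{eq:key}
\sum_x\zeta_x\Big(|\la A_x\ra_\psi-\omega^\rB_u(A_x)|^2+|\la\bar A_x\ra_\psi-\omega^\rB_u(A_x)|\Big)\le C_n\Big(\cE_u(\psi)+\sum_x\frac{\zeta_x}{\la x_2\ra^{n}}\Big).
\end{equation}
The same bound holds with $\cE_u(\psi)$ replaced by $\|\zeta\|_1\|(H_u-E(u))\psi\|^2$. We call this the \emph{quadratic form} of \eqref{eq:key}.

\section{The Hall current in the bulk}\label{sec:hall}

Let $\nu:\Z^2\to I$ be equal to $\mu$ outside a finite set. Let $\omega_\nu$ be the state $\omega_\cK$ with this $\nu$ and with all $\lambda_X=\lambda$. We define the induced current and the induced magnetization by
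\[
\fj_\nu(e)=\omega_\nu(j^\rB_e)-\omega_\mu(j^\rB_e),\qquad\fm_\nu(x)=-\sum_{k>x_2}\fj_\nu\big(1,(x_1,k)\big).
\]
The flow $\fj_\nu$ has zero divergence, since ground states are stationary. It decays rapidly at infinity by \eqref{eq:compare}. Its flux through a whole vertical line therefore vanishes. So $\fm_\nu(x)$ can equally be computed on the downward ray:
\[
\fm_\nu(x)=\sum_{k\le x_2}\fj_\nu\big(1,(x_1,k)\big).
\]
These statements remain true for position-dependent couplings $\lambda_X$, with the corresponding currents.

\begin{prop}\label{prop:hall}
For every $n\ge3$, with $C_n$ depending only on $n,h,\Phi,I$,
\[
\big|\fm_\nu(x)-\sigma(\nu(x)-\mu)\big|\le C_n\sum_{x'}\la x-x'\ra^{-n}|\nu(x')-\nu(x)| .
\]
\end{prop}

\begin{proof}
\emph{Reduction to a square.} Change $\nu$ by an amount $\delta$ at one site $x'$. By \eqref{eq:compare}, the flow at distance $r$ from $x'$ changes by $O(|\delta|\la r\ra^{-n-1})$. Computing $\fm_\nu(x)$ on the ray that points away from $x'$, we see that it changes by $O(|\delta|\la x-x'\ra^{-n})$.

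Let $s=\nu(x)-\mu$, and let $\nu_r$ equal $\mu+s$ on the square of radius $r$ centred at $x$, and $\mu$ elsewhere. For large $r$ we pass from $\nu$ to $\nu_r$ one site at a time. The total change of $\fm$ is bounded by the right side of the claim. It remains to prove that $\fm_{\nu_r}(x)\to\sigma s$ as $r\to\infty$.

\emph{Removal of the interaction.} For any couplings $\lambda_X$, the flow $\fj_{\nu_r}$ decays rapidly with the distance from the boundary of the square. Outside the square this is \eqref{eq:compare}. Inside, compare with the constant $\mu+s$ and use Proposition \ref{prop:modes} c). Up to $O(r^{-n})$, the flux through either ray is thus carried by the bonds within distance $r/4$ of the point where it leaves the square. By \eqref{eq:compare}, and again up to $O(r^{-n})$, it depends only on the data within distance $r/2$ of that point.

Compute $\fm_{\nu_r}(x)$ on the downward ray, and switch off all couplings above $x$. The result changes by $O(r^{-n})$. Compute the magnetization of this new system on the upward ray. There we may switch off the remaining couplings, replace the square by the half-plane below its upper side, and extend the ray to a whole line. This again costs $O(r^{-n})$. We obtain
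\[
\fm_{\nu_r}(x)=-\Tr\, i[h,\Lambda_1](\mathsf p_s-\mathsf p_0)+O(r^{-n}).
\]
Here $\mathsf p_s=\mathbf 1(\mathsf h_s<0)$ and $\mathsf h_s=h-\mu-s(1-\Lambda_2)$. The steps $\Lambda_1,\Lambda_2$ are placed at $x_1$ and at $x_2+r$.

\emph{The non-interacting step.} By the Combes--Thomas estimate, the kernel of $\dot{\mathsf p}=\partial_s\mathsf p_s$ decays exponentially away from the diagonal and from the step of $\Lambda_2$. The kernels of $[h,\Lambda_1]$ and of
\[
\Lambda_1^{\rm od}=\mathsf p\Lambda_1(1-\mathsf p)+(1-\mathsf p)\Lambda_1\mathsf p
\]
decay in the same way away from the step of $\Lambda_1$. The products below are therefore trace class. The operator $\dot{\mathsf p}$ is off-diagonal with respect to $\mathsf p$, and $[\dot{\mathsf p},\mathsf h_s]=[\Lambda_2,\mathsf p]$. Hence
\[
-i\Tr[h,\Lambda_1]\dot{\mathsf p}=-i\Tr[\mathsf h_s,\Lambda_1^{\rm od}]\dot{\mathsf p}=-i\Tr\Lambda_1^{\rm od}[\Lambda_2,\mathsf p]=i\Tr\mathsf p\big[[\mathsf p,\Lambda_1],[\mathsf p,\Lambda_2]\big].
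\]
The last expression is continuous in $s$ and lies in $\frac1{2\pi}\Z$. So it equals $\sigma$, and integration in $s$ completes the proof.
\end{proof}

We write $\fj_u$ and $\fm_u$ for these quantities when $\nu=\mu+uv(x_1)\mathbf 1(0\le x_2\le a)$. Take $n=n_0+4$ in Proposition \ref{prop:hall}. For a suitable $C_0$ in \eqref{eq:Delta}, we get
\begin{equation}\label{eq:mag}
|\fm_u(y,b)-\sigma uv(y)|\le u\,(\Delta_y+Cb^{-2}),\qquad1\le b\le a/2 .
\end{equation}

\section{Energy and total current of the driven system}\label{sec:driven}

In this section and the next, $a\le1/\eta$. In expectations at time $t$, the maps $A\mapsto\bar A$ and $\cI_u$ are taken at $u=u(t)$. For a differentiable family $Q_u$ of operators in the domain of the generator,
\begin{equation}\label{eq:ehren}
\la i[H_u,Q_u]\ra_t=\frac d{dt}\la Q_u\ra_t-\dot u\,\la\partial_uQ_u\ra_t .
\end{equation}

\subsection{The excess energy}

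\begin{prop}\label{prop:energy}
The excess energy $\cE(t)=\cE_{u(t)}(\psi_t)$ satisfies $\cE(t)\le C\e\ell$ for all $t\le0$.
\end{prop}

\begin{proof}
By \eqref{eq:filter} and \eqref{eq:key}, every unit vector $\psi\in D(H)$ satisfies
\begin{equation}\label{eq:V}
\big|\la V\ra_\psi-\omega^\rB_u(V)-\la i[H_u,\cI_u(V)]\ra_\psi\big|\le C(\cE_u(\psi)+\ell).
\end{equation}

The function $E$ is concave and Lipschitz. Let $u$ be a point where it is differentiable, and choose unit vectors $\phi_k$ with $\|(H_u-E(u))\phi_k\|\to0$. For all $u'$ we have $E(u')\le E(u)-(u'-u)\la V\ra_{\phi_k}+o(1)$. Hence $\la V\ra_{\phi_k}\to-E'(u)$. The commutator in \eqref{eq:V} tends to zero along $\phi_k$, and so
\[
|E'(u)+\omega^\rB_u(V)|\le C\ell .
\]
For almost every $t$, we conclude that
\[
\dot\cE=-\dot u\,\big(\la V\ra_t+E'(u)\big)\le C\dot u\,(\cE+\ell)-\dot u\,\la i[H_u,\cI_u(V)]\ra_t .
\]

We have $\|\cI_u(V)\|+\|\partial_u\cI_u(V)\|\le C\ell a$. By \eqref{eq:ehren} and an integration by parts, the integral of the last term over $(-\infty,t]$ is at most $C\eta\e\ell a\le C\e\ell$. Since $\cE(-\infty)=0$,
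\[
\cE(t)\le C\e\ell+C\int_{-\infty}^t\dot u(s)\cE(s)\,ds .
\]
The claim follows from Gronwall's inequality, because $\int\dot u\le1$.
\end{proof}

For a bond $e$ of the half-plane, define the deviation of the current from its bulk value:
\[
\iota_t(e)=\la\bar j_e\ra_t-\omega(j_e)-\fj_{u(t)}(e).
\]
Apply \eqref{eq:key} to $\psi_t$, and also to $\Omega$ at $u=0$, where $\omega(\bar j_e)=\omega(j_e)$. Recall that $j_e=j^\rB_e$ away from the boundary. For any set $\Sigma$ of bonds in the half-plane, we get
\begin{equation}\label{eq:iota}
\sum_{e\in\Sigma}|\iota_t(e)|\le C_n\Big(\e\ell+\sum_{e\in\Sigma}\la e_2\ra^{-n}\Big).
\end{equation}

\subsection{A Bloch inequality for excited states}

At fixed parameters, $\la\bar j_e\ra_t-\omega(j_e)$ decays faster than any power as $e\to\infty$. Indeed, by \eqref{eq:duh} we may replace $\bar j_e$ by its value at $u=0$. We then apply (L1) and (L3) in the identity
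\[
\la A\ra_t-\omega(A)=-i\int_{-\infty}^tu(s)\,\la[V,\tau_{t-s}(A)]\ra_s\,ds .
\]
So the change of the total current through a vertical half-line is well defined:
\[
\cJ_t(z)=\sum_{x_2\ge0}\big(\la\bar j_{1,(z,x_2)}\ra_t-\omega(j_{1,(z,x_2)})\big).
\]

\begin{prop}\label{prop:bloch}
For all $t\le0$, $y\in\Z$ and integers $Y\ge\ell$,
\[
\Big|\frac1Y\sum_{z=y}^{y+Y-1}\cJ_t(z)\Big|\le C\sqrt{\frac{\e\ell}Y}.
\]
\end{prop}

\begin{proof}
Let $\phi_0(x_1)$ be $0$ for $x_1\le y$, be $1$ for $x_1\ge y+Y$, and be linear in between. Let $\phi_1$ be a smooth, compactly supported cutoff, with values in $[0,1]$ and equal to $1$ near the origin. Set $\phi(x)=\phi_0(x_1)\phi_1(x/L)$. For large $L$ we have $|\nabla\phi|\le2/Y$, and the sum of $|\nabla\phi(e)|$ over the bonds of any given height is at most $C$.

Let $X=N(\phi)$. By \eqref{eq:cont} and \eqref{eq:filter},
\begin{equation}\label{eq:Xbar}
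\bar X=X-\sum_e\nabla\phi(e)\,\cI_u(j_e),\qquad i[H_u,\bar X]=\sum_e\nabla\phi(e)\,\bar j_e .
\end{equation}
The same formulas hold for $\bar X^\rB$, with $j^\rB_e$ and $\cI^\rB_u$. Let $\gamma_s$ and $\gamma^\rB_s$ denote conjugation by $e^{is\bar X}$ and by $e^{is\bar X^\rB}$.

In the interaction picture with respect to $X$, the generators are sums of terms $O_e(1/Y)$. By (L1) and (L2), both flows are therefore local, uniformly for $|s|\le Y$. By (L1), the commutator of $\bar X$ or $\bar X^\rB$ with a gauge-invariant $O_e(1)$ operator is $O_e(1/Y)$. By \eqref{eq:duh}, $\bar X-\bar X^\rB$ is a sum over bonds $e'$ of terms $O_{e'}(Y^{-1}\la\max\{e'_2,0\}\ra^{-n})$. Duhamel's formula now gives, for $|s|\le Y$ and $e_2\ge0$,
\[
Y\gamma_s\big(i[\bar X,\bar j_e]\big)=D_e+O(\la e_2\ra^{-2}),\qquad D_e:=Y\gamma^\rB_s\big(i[\bar X^\rB,\bar j_e^{\,\rB}]\big)=O_e(1).
\]
By Proposition \ref{prop:modes} b), the GNS vector of $\omega^\rB_u$ is an eigenvector of both $\bar X^\rB$ and $\bar j^{\,\rB}_e$. Hence the self-adjoint operator $D_e$ is null.

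Consider the excess energy of the twisted state,
\[
F(s)=\cE_u\big(e^{-is\bar X}\psi_t\big)\ge0 .
\]
By \eqref{eq:Xbar},
\[
F'(0)=-\sum_e\nabla\phi(e)\la\bar j_e\ra_t,\qquad F''(s)=-\sum_e\nabla\phi(e)\big\la\gamma_s\big(i[\bar X,\bar j_e]\big)\big\ra_t .
\]
Only bonds of the half-plane contribute. Apply Proposition \ref{prop:rigid} to the $D_e$, with weights $Y|\nabla\phi(e)|/2$. Together with Proposition \ref{prop:energy}, this gives
\[
|F''(s)|\le CY^{-2}(\cE(t)+Y)\le C/Y\qquad\text{for }|s|\le Y .
\]
Since $F(\pm s)\ge0$, Taylor's formula yields $|F'(0)|\le C\e\ell/s+Cs/Y$ for $0<s\le Y$. We choose $s=\sqrt{\e\ell Y}$.

Finally, $\sum_e\nabla\phi(e)\omega(j_e)=0$ by stationarity. We subtract this from $-F'(0)$ and let $L\to\infty$. By dominated convergence, $-F'(0)$ tends to the average in the statement.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $1\le b\le a/2$ and $Y\ge\ell$. We write $\Av$ for the average over $t\in[-T,0]$. Since $T\le1/\eta$, we have $\Av u\ge\e/3$. In view of \eqref{eq:mag}, the quantity to estimate is
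\[
\cD_t(z,b)=\la J^b_z\ra_t-\omega(J^b_z)-\fm_{u(t)}(z,b).
\]

\paragraph{Comparison of two points of the edge.} For $z>y$, let $N_S$ be the number of particles in $S=(y,z]\times[0,b]$. Let $F_S=\sum_{y<x_1\le z}j_{2,(x_1,b)}$ be the current through the upper side of $S$. By \eqref{eq:cont},
\[
J^b_y-J^b_z=i[H_u,N_S]+F_S .
\]
The flow $\fj_u$ has zero divergence, so its flux through the upper side of $S$ is $\fm_u(y,b)-\fm_u(z,b)$. Applying \eqref{eq:filter} to $F_S$, we obtain the identity
\begin{equation}\label{eq:diff}
\cD_t(y,b)-\cD_t(z,b)=\la i[H_u,Q_u]\ra_t+\sum_{y<x_1\le z}\iota_t\big(2,(x_1,b)\big),\qquad Q_u=N_S+\cI_u(F_S).
\end{equation}

Suppose that $z-y\le Y$. Divide $S$ into the layers $2^k\le x_2+1<2^{k+1}$. In each layer, use the Cauchy--Schwarz inequality, \eqref{eq:key} with $n=3$, and Proposition \ref{prop:energy}. This gives
\[
|\la N_S\ra_t-\omega^\rB_u(N_S)|\le C\sum_{k:\,2^k\le b+1}(Y2^k)^{1/2}(\e\ell+Y4^{-k})^{1/2}\le C(Y+\ell b).
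\]
By \eqref{eq:compare}, $|\omega^\rB_u(N_S)-\omega^\rB_0(N_S)|\le C\ell b$. Also, $\cI_u(F_S)$ and its derivative in $u$ have norm at most $CY$. So \eqref{eq:ehren} yields
\begin{equation}\label{eq:storage}
\big|\Av\la i[H_u,Q_u]\ra_t\big|\le C\,\frac{Y+\ell b}T .
\end{equation}

\paragraph{Comparison with the total current.} Split the sum that defines $\cJ_t(z)$ at height $b$, and apply \eqref{eq:filter} to $J^b_z$. We find
\begin{equation}\label{eq:total}
\cD_t(z,b)=\cJ_t(z)+\la i[H_u,\cI_u(J^b_z)]\ra_t-\sum_{x_2>b}\iota_t\big(1,(z,x_2)\big).
\end{equation}
By \eqref{eq:ehren}, the time average of the commutator is $O(b/T)$. Now average over $z=y,\dots,y+Y-1$. The first term is controlled by Proposition \ref{prop:bloch}. By \eqref{eq:iota}, the last term contributes at most $C(\e\ell/Y+b^{-3})$.

\paragraph{Conclusion.} Add \eqref{eq:diff} and \eqref{eq:total}, average over $z$ and $t$, and divide by $\Av u$. With \eqref{eq:mag} and \eqref{eq:storage}, we arrive at
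\begin{equation}\label{eq:master}
|G^{a,b}_y(T)-\sigma v(y)|\le\Delta_y+C\sqrt{\frac\ell{\e Y}}+C\,\frac{Y+\ell b}{\e T}+r_b ,
\end{equation}
where
\[
r_b=\frac C{b^2}+\frac C{\e b^3}+\frac3\e\Av\sum_{y<x_1<y+Y}\big|\iota_t\big(2,(x_1,b)\big)\big| .
\]
Different values of $b$ involve different bonds. So \eqref{eq:iota} gives, for every $B\ge1$,
\begin{equation}\label{eq:rb}
\sum_{B\le b\le a/2}r_b\le C\Big(\ell+\frac Y{\e B}\Big).
\end{equation}

For part a), choose $Y=B$ and average \eqref{eq:master} over $B\le b<2B$. The average of $r_b$ is at most $C\ell/(\e B)$. This is at most $C\sqrt{\ell/(\e B)}$, because $B\ge\ell/\e$. This proves \eqref{eq:main}.

For part b), keep $Y$ fixed. Take the three limits in \eqref{eq:master} for finitely many $b$ at a time, and use \eqref{eq:rb} with $B=1$. We get
\[
\sum_{b\ge1}\Big(|G^b_y-\sigma v(y)|-\Delta_y-C\sqrt{\frac\ell{\e Y}}\,\Big)_+\le C\Big(\ell+\frac Y\e\Big)<\infty .
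\]
The terms of this series tend to zero as $b\to\infty$. Since $Y$ can be taken arbitrarily large, the theorem follows. \qed

\section{Weak bias and the oscillating edge}\label{sec:weak}

\subsection{Proof of Theorem \ref{thm:weak}}

Constants may now depend on $v,y,z$. Everything follows from \eqref{eq:mag} and \eqref{eq:diff}, once we control
\[
\Theta_t=\la i[H_u,Q_u]\ra_t .
\]
To do so we separate low and high energies, as in the gapless adiabatic theorem of \cite{AE}.

\paragraph{Reductions.} Consider part a) with $\e\ge\eta^{1/2}$. From $\|Q_u\|\le Cb$, \eqref{eq:ehren} and \eqref{eq:iota}, we get
\[
\frac1B\sum_{b=B}^{2B-1}|\Gamma^{a,b}(1/\eta)|\le\Delta_y+\Delta_z+C_n\Big(\frac{\eta B}\e+\frac1B+\frac1{\e B^n}\Big).
\]
For large $n$ the error tends to zero, uniformly in $\e\ge\eta^{1/2}$. If $\e\le\eta^{1/2}$ and $\eta$ is small, the parameters of part a) satisfy \eqref{eq:window} with $\kappa=1/20$.

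For both parts it therefore suffices to consider sequences with $\varrho\to0$ that satisfy \eqref{eq:window}. After passing to a subsequence, $\e/\eta$ is either bounded or tends to infinity.

By the second-order Duhamel formula, $G^{a,b}_y(T)$ differs from \eqref{eq:kubo} by at most $C\e a^3/\eta^2$. Replacing a value $\e<\eta^3$ by $\eta^3$ thus changes $\Gamma^{a,b}$ by $o(1)$. So we may assume that $\e\ge\eta^3$, and then $\e\ge\varrho^3$.

\paragraph{Energy estimates.} We replace each $n_x$ in $V$ by $n_x-\omega(n_x)$, which only changes the phase of $\psi_t$. We have $\|V\|\le Ca$. By \eqref{eq:HU},
\begin{equation}\label{eq:xi}
\xi_t:=H_{u(t)}\psi_t=-\int_{-\infty}^t\dot u(s)\,U(t,s)V\psi_s\,ds,
\qquad\|HU(t,s)\phi\|\le\|H\phi\|+C\e a\|\phi\| .
\end{equation}
In particular $\|H\psi_t\|+\|(H_u-E(u))\psi_t\|\le C\e a$. The quadratic form of \eqref{eq:key} shows that the sum in \eqref{eq:diff} is $O(\e^2a^2+b^{-n})$, which is $o(\e)$ for large $n$. It remains to prove that $\Theta_t$, or its time average, is $o(\e)$.

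Apply the quadratic form of \eqref{eq:key} at $u=0$ to the unit vectors in the range of $P_\delta$, which include $\Omega$. We obtain
\begin{equation}\label{eq:compress}
\big\|P_\delta\big(n_x-\omega(n_x)\big)P_\delta\big\|\le C(\delta+\la x_2\ra^{-2}).
\end{equation}
Let $\Pi=P_{1/a}$ and $Q'=Q_u-\omega(Q_u)$. It follows that
\begin{equation}\label{eq:Q}
\|\Pi V\Pi\|+\|\Pi Q'\Pi\|\le C,\qquad\|Q'\|\le Ca,\qquad\|(1-\Pi)\psi_t\|\le C\e a^2 .
\end{equation}

\paragraph{The time average when $\e/\eta\to\infty$.} By \eqref{eq:Q}, $|\la Q'\ra_t|\le C(1+\e a^3)\le C$. Moreover $\|\partial_uQ_u\|\le C$. By \eqref{eq:ehren}, the average of $\Theta_t$ over $[-1/\eta,0]$ is $O(\eta)=o(\e)$. Neither (A) nor (U) is used here.

\paragraph{The instantaneous current.} Let $\delta=\varrho^{1/2}$. Suppose that the vectors $\varphi_s$ satisfy $\|\varphi_s\|\le Ca$ and $\|\dot\varphi_s\|\le C\e a^2$. Then
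\begin{equation}\label{eq:ibp}
\Big\|\int_{-\infty}^tu(s)\,U(t,s)(1-P_\delta)\varphi_s\,ds\Big\|\le C\,\frac\e\eta\,\varrho^{1/2}a^2 .
\end{equation}
To see this, set $\tilde\varphi_s=H^{-1}(1-P_\delta)\varphi_s$ and write
\[
U(t,s)(1-P_\delta)\varphi_s=-i\big(\partial_sU(t,s)\big)\tilde\varphi_s+u(s)\,U(t,s)V\tilde\varphi_s .
\]
An integration by parts bounds the integral by $C\delta^{-1}(\e a+\e^2a^2/\eta)$, which gives \eqref{eq:ibp}.

We use \eqref{eq:ibp} in \eqref{eq:xi}, with $\varphi_s=V\psi_s$. We also have $\|(1-P_\delta)\psi_s\|\le C\e a/\delta$. Therefore
\[
\xi_t=\xi^0_t+O(\e\varrho^{1/2}a^2),\qquad\xi^0_t=-\int_{-\infty}^t\dot u(s)\,U(t,s)P_\delta VP_\delta\psi_s\,ds .
\]
Let $\Xi=\sup_{s\le0}\|P_\delta VP_\delta\psi_s\|$, which is at most $C$ by \eqref{eq:Q}. Then $\|\xi^0_t\|\le\e\,\Xi$. By \eqref{eq:xi}, $\|(1-\Pi)\xi^0_t\|\le a\|H\xi^0_t\|\le C\e a\varrho^{1/2}$. Combining these bounds with \eqref{eq:Q}, we find
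\[
|\Theta_t|\le2|\la\xi_t,Q'\psi_t\ra|\le C\e\,(\Xi+\varrho^{1/2}a^3)\le C\e\,(\Xi+\varrho^{1/8}).
\]
It remains to show that $\Xi\to0$. Let $V_k$ be the part of $V$ with $x_2\le k$. By \eqref{eq:compress},
\begin{equation}\label{eq:tail}
\|P_\delta(V-V_k)P_\delta\|\le C(a\delta+1/k).
\end{equation}

If (U) holds, then $\|P_\delta V_kP_\delta\|\to0$ for each $k$. By \eqref{eq:tail}, $\Xi\to0$. This proves part b).

If (A) holds, then $\|P_\delta V_k\Omega\|\to0$ for each $k$. By \eqref{eq:tail}, $\|P_\delta V\Omega\|\to0$. We have
\[
\psi_t-\Omega=i\int_{-\infty}^tu(s)\,U(t,s)V\Omega\,ds .
\]
So \eqref{eq:ibp} gives $\|\psi_t-\Omega\|\le\frac\e\eta\big(\|P_\delta V\Omega\|+C\varrho^{1/2}a^2\big)$. If $\e/\eta$ is bounded, this tends to zero, and
\[
\Xi\le\|P_\delta V\Omega\|+C\sup_{s\le0}\|\psi_s-\Omega\|\to0 .
\]
This settles the remaining case of part a). \qed

\subsection{Proof of Proposition \ref{prop:ex}}

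\paragraph{The edge.} On the three sites $(0,0)$, $(1,0)$, $(d+1,0)$, consider the unit vectors
\[
\varphi_0=\frac{(1,1,1)}{\sqrt3},\qquad\varphi_1=\frac{(1,-1,0)}{\sqrt2},\qquad\varphi_2=\frac{(1,1,-2)}{\sqrt6},\qquad\varphi_\pm=\frac{\varphi_1\pm i\varphi_2}{\sqrt2}.
\]
Let $n(\varphi)$ be the occupation number of the mode $\varphi$. On the row $x_2=1$, let
\[
T_k=(c_{(k+1,1)}-c_{(k,1)})^*(c_{(k+1,1)}-c_{(k,1)}).
\]
We set
\[
\cH=n(\varphi_0)+\sum_{k\in\Z}T_k-n(\varphi_+)T_0+2\sum_{\text{other sites}}n_x .
\]
The row $x_2=1$ is a chain whose band touches the Fermi level from above. One of its bonds is cut when $\varphi_+$ is occupied.

\paragraph{The Gibbs limit.} The numbers $n(\varphi_0)$ and $n(\varphi_\pm)$ are conserved. On a ring of length $L$, the one-particle energies of the chain are $2-2\cos q$. Here $q=2\pi m/L$ for the intact ring and $q=\pi m/L$ for the cut ring, with $0\le m<L$. Let $\mathcal F(q)=\log(1+e^{-\beta(2-2\cos q)})$. Riemann sums of a smooth periodic function converge faster than any power. So the two partition functions satisfy
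\[
\lim_{L\to\infty}\log\frac{Z_{\rm cut}}{Z_{\rm intact}}=\frac{\mathcal F(0)-\mathcal F(\pi)}2 ,
\]
and the right side tends to $\frac12\log2$ as $\beta\to\infty$.

In the limit state, $\varphi_+$ is therefore occupied with probability $\sqrt2/(1+\sqrt2)=\frac12+\kappa_1$, where $\kappa_1=\frac32-\sqrt2>0$. The mode $\varphi_-$ is occupied with probability $\frac12$. All other modes are empty. For the chain, this holds because the Laplacian on $\Z$, cut or not, has no zero eigenvalue. The one-particle density matrix on the three sites is thus
\[
\tfrac12\big(|\varphi_1\ra\la\varphi_1|+|\varphi_2\ra\la\varphi_2|\big)+\kappa_1|\varphi_+\ra\la\varphi_+| .
\]

\paragraph{The dynamics.} The chain conserves its particle number, so it stays empty. Hence no current flows at $z$, and the three sites evolve freely with the matrix
\[
\mathsf k_u=|\varphi_0\ra\la\varphi_0|-u\,\mathrm{diag}(1,1,0).
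\]
The current at $y=0$ is the second quantization of $-i[\mathsf k_u,\mathrm{diag}(1,0,0)]$. Its expectation in $\omega$ is zero.

The vector $\varphi_1$ is an eigenvector of $\mathsf k_u$, with eigenvalue $-u$. On its orthogonal complement, $\mathsf k_u$ is a real $2\times2$ matrix with a gap close to $1$. The lower eigenvalue is $E_2(u)=-u/3+O(u^2)$, with a real eigenvector $\varphi_2+O(u)$. By the adiabatic theorem for matrices \cite{Kato}, $\varphi_2$ evolves into this eigenvector times the dynamical phase, up to $O(\eta u(t))$. The relative phase of the two eigenvectors at time $t$ is $F(u(t))/\eta$, where
\[
F(u)=\int_0^u\frac{E_2(s)+s}s\,ds=\tfrac23u+O(u^2).
\]

The current has zero expectation in each eigenvector, so only the cross term in $|\varphi_+\ra\la\varphi_+|$ contributes. The product of the first components of the two eigenvectors is $1/\sqrt{12}+O(u)$. We obtain
\[
\la J^b_y\ra_t=-\kappa_1\,\frac{E_2(u)+u}{\sqrt{12}}\,\cos\frac{F(u)}\eta+O(u^2+\eta u),\qquad u=u(t).
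\]
This is the claim, with $\kappa_0=\kappa_1/(3\sqrt3)$. \qed

\end{document}
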